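\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exthm}[equation]{Example}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Rees valuations of noetherian filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rees's valuation theorem for noncommutative rings. If the Rees ring of
a filtration is left noetherian, then the asymptotic behaviour of the filtration
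is determined by finitely many homomorphisms to matrix rings over discretely
valued division rings. We deduce that the Tits alternative holds for matrix
groups over any algebra with a noetherian finite filtration, and that a group
algebra has such a filtration if and only if the group is finitely generated and
virtually abelian.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{filtration} of a ring $R$ is an ascending chain
$\Gamma=\{\Gamma_i: i\in\ZZ\}$ of additive subgroups, with union $R$, such that
$1\in\Gamma_0$ and $\Gamma_i\Gamma_j\subseteq\Gamma_{i+j}$. We call $\Gamma$
\emph{left noetherian} if its Rees ring
$\Rees R=\bigoplus\Gamma_it^i\subseteq R[t,t^{-1}]$ is left noetherian. When $R$
is an algebra over a field $k$, we call $\Gamma$ a \emph{finite
$\NN$-filtration} if $\Gamma_{-1}=0$ and each $\Gamma_i$ is a finite dimensional
subspace. Such a filtration is left noetherian precisely when
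$\gr R=\bigoplus\Gamma_i/\Gamma_{i-1}$ is left noetherian
\cite[Proposition~II.1.2.3]{LV}.

Lorenz \cite[p.~436]{Lo} asked whether affine noetherian PI algebras always have
noetherian finite $\NN$-filtrations. The question reappeared in the study of
dualizing complexes \cite{YZ} and of Hopf algebras \cite{WZ}, and Stafford and
Zhang \cite{StZ} answered it in the negative. Their obstruction compares the
left and right ranks of a bimodule. It rests on the theorem of Stephenson and
Zhang \cite{SZ} that a noetherian finite filtration grows subexponentially.
Neither result says anything about, for instance, a simple algebra of polynomial
growth, and one would like to know what structure a noetherian filtration really
imposes on a ring.

For commutative rings there is a classical answer: by Rees's valuation theorem
\cite{Re}, the filtration is asymptotically given by finitely many discrete
valuations. The purpose of this paper is to prove the same for arbitrary rings.
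For a nonempty finite subset $S$ of $R$, let $S^n$ be the set of products of $n$
elements of $S$, and put
\[
\deg S=\inf\{d: S\subseteq\Gamma_d\},\qquad
\rho(S)=\lim_{n\to\infty}\frac{\deg S^n}{n}\in\mathbb R\cup\{-\infty\}.
\]
The limit exists by subadditivity. If $D$ is a division ring with a discrete
valuation $v\colon D^\times\to\mathbb Q$, we define $\rho(S)$ for
$S\subseteq M_n(D)$ by the same formula, where now $\deg S$ is the largest value
of $-v$ on an entry of an element of $S$.

\begin{thm}\label{main}
Let $R$ be a ring with a left noetherian filtration. Then there are finitely
many complete discretely valued division rings $D_i$, ring homomorphisms
$\varphi_i\colon R\to M_{n_i}(D_i)$ and an integer $N$ such that the following
hold for every nonempty finite subset $S$ of $R$.
\begin{enumerate}
\item[(1)] $\deg\varphi_i(S)\leq\deg S$ for all $i$, and
$\rho(S)=\max_i\rho(\varphi_i(S))$.
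\item[(2)] If $\rho(S)\neq-\infty$, then $\rho(S)$ is a rational number with
denominator at most $N$, and $\deg S^n-n\rho(S)$ is a bounded function of $n$.
\item[(3)] $\rho(S)=\rho(w)/j$ for some $w\in S^j$ with $1\leq j\leq N$.
\end{enumerate}
Moreover, each $\varphi_i$ maps the regular elements of $R$ to units.
\end{thm}

Nothing is assumed about $\gr R$ beyond the one-sided chain condition. For one
element of a commutative ring, filtered by the powers of an ideal, the
rationality and the boundedness in (2) answer questions of Samuel \cite{Sa} and
are due to Rees \cite{Re} and Nagata \cite{Na}. The closest noncommutative
result that we know is due to Ardakov \cite[Theorem~C]{Ar}; see also \cite{JW}.
For a prime ring with a Zariskian filtration and \emph{commutative} associated
graded ring, he constructs a noncommutative valuation by microlocalizing at a
minimal prime of $\gr R$. For matrices over an ultrametric field, (3) and the
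existence of extremal norms were proved by Breuillard \cite{Br}.

The usual proofs of Rees's theorem use localization and integral closure, and
neither is available here. Instead we filter the bimodule
$R[t,t^{-1}]/\Rees R$ by Krull dimension and dualize each step into a suitable
injective module. For commutative rings this amounts to studying the
one-dimensional branches of completed local rings, as in the theory of
asymptotic prime divisors \cite{Mc}.

Theorem~\ref{main} shows that an algebra with a noetherian finite
$\NN$-filtration shares several properties of affine PI algebras. For example,
it satisfies Shirshov's form of the Kurosh theorem (Corollary~\ref{shirshov}).
Our main applications concern groups.

\begin{thm}\label{tits}
Let $R$ be a $k$-algebra with a left noetherian finite $\NN$-filtration. Then a
finitely generated subgroup of $\GL_m(R)$ either is virtually solvable or
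contains a nonabelian free group.
\end{thm}

In particular this applies to every left noetherian connected graded algebra. It
is not enough to assume that $R$ is noetherian, since both the Tits alternative
\cite{Li} and the Kurosh theorem \cite{OA} fail for division rings.

We also obtain a complete answer to the analogue of Lorenz's question for group
algebras. Note that $G$ is not assumed to be polycyclic.

\begin{thm}\label{groups}
Let $G$ be a group and $k$ a field. Then $kG$ has a left noetherian finite
$\NN$-filtration if and only if $G$ is finitely generated and virtually abelian.
If $G$ is finitely generated but not virtually abelian, then $kG$ is not even a
subalgebra of an algebra with such a filtration.
\end{thm}

Thus there are noetherian Hopf domains of finite Gelfand--Kirillov dimension
that have no noetherian finite filtration. This and other examples are given in
Section~\ref{examples}.

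\section{Lattices}\label{lattices}

This section contains the linear algebra that we need. Fix a ring $\Omega$ and a
central element $t$ such that $\Omega=\varprojlim\Omega/t^n\Omega$. Then $t$
lies in the Jacobson radical of $\Omega$. A noetherian $\Omega$-module $L$
without $t$-torsion satisfies $\bigcap t^nL=0$, by Nakayama's lemma. Being a
quotient of some $\Omega^r$, it is also $t$-adically complete.

\begin{lem}\label{noeth}
If $T$ is an $\Omega$-module such that $\bigcap t^nT=0$ and $T/tT$ has finite
length, then $T$ is noetherian.
\end{lem}

\begin{proof}
The graded $\Omega[x]$-module $\gr T=\bigoplus t^nT/t^{n+1}T$, on which $x$ acts
as $t$, is a quotient of $(T/tT)[x]$ and so is noetherian. Given a submodule
$U\subseteq T$, choose $u_1,\dots,u_r\in U$ whose leading terms generate
$\gr U$. For $u\in U$, successive approximation gives Cauchy sequences
$(\omega_{ij})_j$ in $\Omega$ with $u-\sum_i\omega_{ij}u_i\in t^jT$. In the
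limit, $u\in\sum\Omega u_i$.
\end{proof}

By a \emph{space} we mean an $\Omega[t^{-1}]$-module $V=L[t^{-1}]$, where $L$ is
a noetherian $\Omega$-module without $t$-torsion and $L/tL$ has finite length. A
\emph{lattice} in $V$ is an $\Omega$-submodule lying between $t^cL$ and
$t^{-c}L$ for some $c$. The index of two lattices is
\[
[L:L']=\len\bigl(L/(L\cap L')\bigr)-\len\bigl(L'/(L\cap L')\bigr).
\]
If $g$ is an automorphism of $V$, then $[L:gL]$ is independent of $L$ and
additive in $g$. We call $[L:tL]$ the \emph{rank} of $V$. If $W$ is a
\emph{subspace}, that is, an $\Omega[t^{-1}]$-submodule, then $W$ and $V/W$ are
spaces with lattices $L\cap W$ and $L/(L\cap W)$, and their ranks add up to that
of $V$. A nonzero space has positive rank, so every space has finite length over
$\Omega[t^{-1}]$.

For a nonempty finite set $S\subseteq\End V$, put
$\deg_LS=\inf\{d\in\ZZ: t^dSL\subseteq L\}$ and $\rho(S)=\lim\deg_L(S^n)/n$.
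This limit is independent of $L$, and $\rho(t^aS^b)=b\rho(S)-a$ for $b\geq1$. We
say that $S$ is \emph{power-bounded} if $\deg_LS^n$ is bounded above. This holds
if and only if $S$ preserves a lattice, as one sees by considering
$\sum_{n\geq0}S^nL$.

\begin{lem}\label{ext}
Let $W$ be an $S$-stable subspace of $V$. Then $S$ is power-bounded on $V$ if
and only if it is power-bounded on both $W$ and $V/W$.
\end{lem}

\begin{proof}
A stable lattice in $V$ induces stable lattices in $W$ and $V/W$. Conversely,
let $L'$ be a stable lattice in $W$, and let $L''\subseteq V$ be a finitely
generated $\Omega$-module that maps onto a stable lattice in $V/W$. Then
$SL''\subseteq L''+t^{-c}L'$ for some $c$, and $L''+t^{-c}L'$ is a stable
lattice in $V$.
\end{proof}

The next lemma is a quantitative form of Levitzki's theorem on nil semigroups of
matrices.

\begin{lem}\label{lev}
Let $S$ be a set of endomorphisms of a module $M$ of finite length $\ell$, and
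suppose that $S^nM\neq0$ for all $n$. Then some nonempty word in $S$ of length
at most $2^\ell\ell$ is not nilpotent.
\end{lem}

\begin{proof}
Passing to a factor in a maximal chain of $S$-stable submodules, we may assume
that $SM\neq0$ and that $0$ and $M$ are the only $S$-stable submodules. Let $w$
be a nonzero word of length $m\geq1$. The submodules $\sum_{i\leq j}S^iwM$
increase strictly with $j$ until they reach $M$. Hence $wuw\neq0$ for some
possibly empty word $u$ of length less than $\ell$. If $wuwM=wM$, then $wu$ is
not nilpotent. Otherwise replace $w$ by $wuw$. This decreases the length of $wM$
and at most doubles $m+\ell$. Starting from $m=1$, we reach a word that is not
nilpotent and has length at most $2^{\ell-1}(\ell+1)$.
\end{proof}

\begin{prop}\label{jsr}
Let $V$ be a space of rank $\ell$, and let $S\subseteq\End V$ be a finite set
with $\rho(S)\neq-\infty$.
\begin{enumerate}
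\item[(1)] $\rho(S)=a/b$ for integers $a$ and $1\leq b\leq\ell$ such that
$t^aS^b$ preserves a lattice.
\item[(2)] $\rho(S)=\rho(w)/j$ for some $w\in S^j$ with
$1\leq j\leq2^\ell\ell^2$.
\end{enumerate}
In particular, a finite subset $S$ of $\End V$ is power-bounded if and only if
$\rho(S)\leq0$.
\end{prop}

\begin{proof}
(1) Choose a fraction $u/q>\rho(S)$, with $q>0$, such that the interval
$(\rho(S),u/q]$ contains no fraction with denominator at most $\ell$. Fix a
lattice $L$. For $j\in\ZZ$, set
\[
L_j=\sum_{n\geq0}t^{\lceil(nu+j)/q\rceil}S^nL .
\]
This is a lattice, because $\deg_LS^n-nu/q$ is bounded above. By construction,
\[
L_{j+1}\subseteq L_j,\qquad L_{j+q}=tL_j,\qquad SL_j\subseteq L_{j-u}.
\]
Thus $J=\{j: L_j\neq L_{j+1}\}$ is a nonempty union of at most $\ell$ cosets of
$q\ZZ$. For $j\in J$, let $\pi(j)$ be the least element of $J$ with
$\pi(j)\geq j-u$. Then $SL_j\subseteq L_{j-u}=L_{\pi(j)}$ and
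$\pi(j+q)=\pi(j)+q$.

The map induced by $\pi$ on $J/q\ZZ$ has a cycle. So $\pi^b(j)=j-aq$ for some
$j\in J$, $a\in\ZZ$ and $1\leq b\leq\ell$. Hence $t^aS^bL_j\subseteq L_j$, which
gives $\rho(S)\leq a/b$. On the other hand, $\pi^b(j)\geq j-bu$ gives
$a/b\leq u/q$. The choice of $u/q$ now forces $\rho(S)=a/b$.

(2) Let $L$ be a lattice preserved by $S_1=t^aS^b$. Since $\rho(S_1)=0$, no
power of $S_1$ maps $L$ into $tL$. By Lemma~\ref{lev}, some $w_1\in S_1^m$ with
$1\leq m\leq2^\ell\ell$ is not nilpotent on $L/tL$, and so $\rho(w_1)=0$. Write
$w_1=t^{am}w$ with $w\in S^{bm}$. Then $\rho(w)=am=bm\,\rho(S)$.

The final assertion is clear when $\rho(S)\neq0$. When $\rho(S)=0$, it follows
from (1).
\end{proof}

From now on a \emph{valued division ring} is a division ring $D$ with a
valuation $v\colon D^\times\to\mathbb Q$ whose image is cyclic, together with a
central element $t$ such that $v(t)=1$. Its valuation ring $\cO$ is a left and
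right principal ideal domain. If $D$ is complete, then the right vector space
$D^n$ of columns is a space for $\Omega=\cO^{\rm op}$. Its endomorphism ring is
$M_n(D)$, and our two definitions of $\rho$ agree.

We will use the following fact. If the entries of a submonoid $P$ of $M_n(D)$
have valuations bounded below, then $P$ is conjugate to a subset of $M_n(\cO)$.
Indeed, $\sum_{p\in P}p\cO^n$ lies between $\cO^n$ and some $t^{-c}\cO^n$, and
so it is a free $\cO$-module of rank $n$.

\begin{lem}\label{simple}
Let $V$ be a simple space of rank $\ell$. Then $D=\End V$ is a valued division
ring under $v(f)=[L:fL]/\ell$. Every finite subset of its valuation ring
preserves a lattice in $V$.
\end{lem}

\begin{proof}
By Schur's lemma $D$ is a division ring. The map $v$ is a homomorphism on
$D^\times$, with $v(t)=1$. We claim that $v(f)=-\rho(f)$ for all $f\neq0$.

Since $f$ is invertible, $\rho(f)\neq-\infty$. By Proposition~\ref{jsr} we can
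write $\rho(f)=a/b$, where $g=t^af^b$ preserves a lattice $L$. As $\rho(g)=0$,
it is not nilpotent on $L/tL$. Apply Fitting's lemma to the modules $L/t^nL$ and
pass to the limit. This gives $L=L'\oplus L''$, where $g$ is bijective on $L'$
and nilpotent on $L''/tL''$. Now $L'\neq0$ and $V$ is simple, so $L''=0$. Thus
$v(g)=0$, which proves the claim.

It follows that $v(f)\geq0$ if and only if $f$ preserves a lattice. In that case
$1+f$ preserves the same lattice, and so $v$ is a valuation. Finally, if
$S\subseteq\cO$ is finite, then $\rho(w)\leq0$ for every word $w$ in $S$. By
Proposition~\ref{jsr}, $S$ is power-bounded.
\end{proof}

\begin{prop}\label{matrices}
Let $V$ be a space. Let $A\subseteq B$ be subrings of $\End V$ such that
$t\in B$ and $A$ preserves a lattice. Then there are finitely many complete
valued division rings $D_i$ and ring homomorphisms
$\varphi_i\colon B\to M_{n_i}(D_i)$ such that:
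\begin{enumerate}
\item[(1)] $\varphi_i(t)=t$ and $\varphi_i(A)\subseteq M_{n_i}(\cO_i)$;
\item[(2)] $\varphi_i(c)$ is a unit whenever $c\in B$ is bijective on $V$;
\item[(3)] a finite set $S\subseteq B$ is power-bounded if and only if every
$\varphi_i(S)$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a maximal chain of $B$-stable subspaces of $V$. Since $V$ has finite
length, an element of $B$ that is bijective on $V$ is bijective on each factor.
By Lemma~\ref{ext}, we may therefore assume that $V\neq0$ has no proper nonzero
$B$-stable subspace. Let $V_0$ be a simple subspace. Then
$V=\sum_{b\in B}bV_0\cong V_0^n$ for some $n$. Hence $\End V\cong M_n(D)$, where
$D=\End V_0$ is valued as in Lemma~\ref{simple}.

Fix a lattice $L_0$ in $V_0$. A monoid that preserves a lattice in $V$ maps
$L_0^n$ into some $t^{-c}L_0^n$, so its entries have valuation at least $-c$.
This applies to $A$, which we may therefore conjugate into $M_n(\cO)$. It also
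applies to the monoid generated by a power-bounded set.

Conversely, suppose that the entries of the powers of a finite set $S$ have
valuations bounded below. Then a conjugate of $S$ lies in $M_n(\cO)$. By
Lemma~\ref{simple}, the finitely many entries of this conjugate preserve a
lattice $L_1$ in $V_0$. The conjugate then preserves $L_1^n$, and so $S$ is
power-bounded on $V$. To finish, replace $D$ by its completion.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

The grading of the Rees ring plays no role, so we work in the following setting.
Let $A$ be a left noetherian ring and $t$ a central regular element. Put
$B=A[t^{-1}]$, and call a finite set $S\subseteq B$ \emph{power-bounded} if
$\bigcup_nS^n\subseteq t^{-c}A$ for some $c$. For a left $A$-module $M$, write
$M[t^n]$ for the kernel of $t^n$ on $M$. We say that $M$ is \emph{$t$-torsion}
if it is the union of these kernels. For Krull dimension and critical modules we
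refer to \cite[Chapter~6]{MR}.

\begin{lem}\label{inj}
Let $\beta$ be an ordinal. Take one module from each isomorphism class of cyclic
$\beta$-critical left $A$-modules killed by $t$, and let $I$ be the injective
hull of their direct sum. Put $\Omega=\End_A(I)$.
\begin{enumerate}
\item[(1)] $\Omega=\varprojlim\Omega/t^n\Omega$.
\item[(2)] Let $M$ be a finitely generated $t$-torsion module with
$\Kdim M\leq\beta$. Then $\Hom_A(M,I)$ has finite length over $\Omega$. It is
zero if and only if $\Kdim M<\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in I$. The kernels of the powers of $t$ on $Ax$ stabilize, so $t$ is
injective on $t^nAx$ for large $n$. Since $I[t]$ is essential in $I$, this gives
$t^nx=0$. Thus $I$ is $t$-torsion and $\Omega=\varprojlim\Hom_A(I[t^n],I)$. As
$I$ is injective, $\Hom_A(I[t^n],I)=\Omega/t^n\Omega$.

(2) The functor $\Hom_A(-,I)$ is exact, and $M$ has a finite chain of submodules
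with critical factors. So we may assume that $M$ is critical. Every nonzero
finitely generated submodule of $I$ has Krull dimension at least $\beta$. Hence
$\Hom_A(M,I)=0$ if $\Kdim M<\beta$.

Suppose that $\Kdim M=\beta$. A nonzero cyclic submodule of $M[t]$ embeds in
$I$, and so $\Hom_A(M,I)\neq0$. Any nonzero map $f\colon M\to I$ is injective,
since proper factors of $M$ have dimension less than $\beta$. Every map
$M\to I$ therefore lies in $\Omega f$. Thus $\Hom_A(M,I)$ is simple.
\end{proof}

Consider the $A$-bimodule $X=B/A$. It is $t$-torsion, and $X[t]\cong A/tA$ is a
noetherian left module. The nonzero left submodules of $X[t]$ have only finitely
many different Krull dimensions, for otherwise suitable sums of them would form
an infinite ascending chain. Let these dimensions be $\beta_1<\dots<\beta_p$.

If $M\subseteq X$ is a finitely generated left submodule, then
$\Kdim M=\Kdim M[t]$, because $t^i$ embeds $M[t^{i+1}]/M[t^i]$ into $M[t]$. Put
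$X_0=0$ and
\[
X_j=\{x\in X:\Kdim Ax\leq\beta_j\}\qquad(1\leq j\leq p).
\]
These are sub-bimodules of $X$, and $X_p=X$. Moreover, if $x\in X$ and
$\Kdim Ax<\beta_j$, then $x\in X_{j-1}$.

Let $I_j$ and $\Omega_j$ be given by Lemma~\ref{inj} for $\beta=\beta_j$, and
set
\[
T_j=\Hom_A(X_j,I_j),\qquad V_j=T_j[t^{-1}].
\]
The exact sequence $0\to X_j[t]\to X_j\xrightarrow{\,t\,}X_j$ shows that
$T_j/tT_j=\Hom_A(X_j[t],I_j)$, which has finite length over $\Omega_j$. Also
$\bigcap t^nT_j=0$, since $t^nT_j$ vanishes on $X_j[t^n]$. By
Lemma~\ref{noeth}, $T_j$ is a noetherian $\Omega_j$-module, and so $V_j$ is a
space.

The ring $A$ acts on $T_j$ by $(a\tau)(x)=\tau(xa)$. This action commutes with
that of $\Omega_j$, and $t$ acts in the same way through both rings. We obtain
ring homomorphisms $B\to\End V_j$ under which $A$ preserves a lattice. The next
result, which is the main step, shows that these finitely many representations
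detect power-boundedness in $B$.

\begin{prop}\label{key}
\begin{enumerate}
\item[(1)] If a finite set $S\subseteq B$ is power-bounded on each of
$V_1,\dots,V_p$, then it is power-bounded in $B$.
\item[(2)] If $c\in B$ has zero left annihilator, then $c$ is bijective on each
$V_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $[b]$ for the image of $b\in B$ in $X$.

(1) Let $P$ be the monoid generated by $S$, and put
$Y=\sum_{w\in P}A[w]\subseteq X$. We must show that a power of $t$ kills $Y$.
Since $Y\subseteq X_p$ and $X_0=0$, it suffices to prove the following: if
$t^nY\subseteq X_j$, where $j\geq1$ and $n\geq0$, then
$t^{n+c}Y\subseteq X_{j-1}$ for some $c\geq 0$.

Choose $m\geq0$ with $t^mS\subseteq A$. As $T_j$ is noetherian, there is
$e\geq0$ such that $t$ is injective on $t^eT_j$. We identify $t^eT_j$ with its
image in $V_j$, which is a lattice. By hypothesis $S$ preserves a lattice $L$ in
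$V_j$. After multiplying $L$ by a power of $t$, we may assume that
\[
t^cT_j\subseteq L\subseteq t^{m+e}T_j
\]
for some $c\geq e$. In particular, the elements of $L$ are maps $X_j\to I_j$.

Let $\tau\in L$ and $s\in S$. Write $\tau=t^m\tau'$ with $\tau'\in t^eT_j$, so
that $s\tau=(t^ms)\tau'$. For $a\in A$ and $w\in P$, both $[t^naw]$ and
$[t^naws]$ lie in $X_j$, and
\[
\tau\bigl([t^naws]\bigr)=\tau'\bigl([t^naw]\cdot t^ms\bigr)
=(s\tau)\bigl([t^naw]\bigr).
\]
Since $s\tau$ again lies in $L$, induction on the length of $w$ gives
\[
\tau\bigl([t^naw]\bigr)=(w\tau)\bigl([t^na]\bigr)=0
\qquad\text{for all }\tau\in L,\ a\in A,\ w\in P.
\]
Thus $L$ vanishes on $t^nY$, and so $T_j$ vanishes on $t^{n+c}Y$. Let
$y\in t^{n+c}Y$. Every map $Ay\to I_j$ extends to an element of $T_j$, and is
therefore zero. By Lemma~\ref{inj}(2), $\Kdim Ay<\beta_j$. Hence
$y\in X_{j-1}$, as required.

(2) We may assume that $c\in A$. The module $(A\cap Bc)/Ac$ is finitely
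generated and $t$-torsion, so it is killed by some $t^e$. If $[b]c=0$, then
$t^ebc\in Ac$, and so $t^eb\in A$. Hence $t^e$ kills the kernel $K$ of right
multiplication by $c$ on $X_j$. It then also kills $T_j/cT_j=\Hom_A(K,I_j)$.
Thus $c$ is surjective on $V_j$. Since $V_j$ has finite length, $c$ is
bijective.
\end{proof}

\begin{thm}\label{central}
Let $A$ be a left noetherian ring with a central regular element $t$, and put
$B=A[t^{-1}]$. Then there are finitely many complete valued division rings $D_i$
and ring homomorphisms $\varphi_i\colon B\to M_{n_i}(D_i)$ such that:
\begin{enumerate}
\item[(1)] $\varphi_i(t)=t$ and $\varphi_i(A)\subseteq M_{n_i}(\cO_i)$;
\item[(2)] each $\varphi_i$ maps regular elements to units;
\item[(3)] a finite set $S\subseteq B$ is power-bounded if and only if
$\rho(\varphi_i(S))\leq0$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{matrices} to the images of $A$ and $B$ in each
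$\End V_j$, and collect the resulting homomorphisms. They satisfy (1), and (1)
implies the ``only if'' part of (3). The remaining assertions follow from
Proposition~\ref{key} and the last sentence of Proposition~\ref{jsr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{central} to $A=\Rees R$ and $B=R[t,t^{-1}]$, and restrict the
$\varphi_i$ to $R$. Regular elements of $R$ are regular in $B$, and so they map
to units. Since $R\cap t^{-d}A=\Gamma_d$, we have
$\deg\varphi_i(S)\leq\deg S$. Thus $\rho(S)\geq r$, where
$r=\max_i\rho(\varphi_i(S))$. (An empty maximum is $-\infty$.)

Let $a/b\geq r$ be rational, with $b\geq1$. Then
$\rho(\varphi_i(t^aS^b))\leq0$ for all $i$, so $t^aS^b$ is power-bounded in $B$.
This says that $\deg S^{bn}-an$ is bounded above. By subadditivity, so is
$\deg S^n-na/b$. Therefore $\rho(S)=r$, which proves (1).

Let $\ell\geq1$ bound the ranks of the spaces $D_i^{n_i}$, and put
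$N=2^\ell\ell^2$. If $r\neq-\infty$, then by Proposition~\ref{jsr} it is
rational with denominator at most $\ell$. We may then take $a/b=r$ in the last
paragraph. As $\deg S^n\geq n\rho(S)$ by subadditivity, this proves (2).

For (3), note that $\rho(\varphi_i(w))\leq\rho(w)\leq j\rho(S)$ for all
$w\in S^j$. So there is nothing to prove when $r=-\infty$. Otherwise, apply
Proposition~\ref{jsr}(2) to a set $\varphi_i(S)$ with $\rho(\varphi_i(S))=r$.
\end{proof}

We record three immediate consequences. The first answers Samuel's questions for
ideals with the strong AR property of \cite{StZ}.

\begin{cor}\label{samuel}
Let $I$ be an ideal of a ring $R$ such that $\bigoplus_{n\geq0}I^n$ is left
noetherian. Put $\nu(r)=\sup\{n: r\in I^n\}$ and
$\bar\nu(r)=\lim\nu(r^n)/n$. Then the finite values of $\bar\nu$ are rational
numbers with a common denominator. If $\bar\nu(r)$ is finite, then
$\nu(r^n)-n\bar\nu(r)$ is bounded.
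\end{cor}

\begin{proof}
Take $\Gamma_n=R$ and $\Gamma_{-n}=I^n$ for $n\geq0$. Then $\Rees R$ is
generated over $\bigoplus I^nt^{-n}$ by the central element $t$, so it is left
noetherian. Now use Theorem~\ref{main}(2).
\end{proof}

\begin{cor}\label{prime}
Let $R$ be a prime ring with a left noetherian filtration such that
$1\notin\Gamma_{-1}$. Then the Goldie quotient ring of $R$ embeds in $M_n(D)$,
for some complete valued division ring $D$, in such a way that
$\Gamma_d\subseteq t^{-d}M_n(\cO)$ for all $d$.
\end{cor}

\begin{proof}
The ring $R\cong\Rees R/(t-1)$ is left noetherian. Since $\rho(1)=0$, there is
at least one $\varphi_i$. It inverts the regular elements, so it extends to the
Goldie quotient ring, and that ring is simple.
\end{proof}

\begin{cor}\label{shirshov}
Let $R$ be a $k$-algebra with a left noetherian finite $\NN$-filtration. Then
there is an integer $N$ such that the following are equivalent for every
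nonempty finite set $S\subseteq R$:
\begin{enumerate}
\item[(1)] $S$ generates a finite dimensional subalgebra;
\item[(2)] every product of at most $N$ elements of $S$ is algebraic over $k$;
\item[(3)] $\rho(S)\leq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). An algebraic element $w$ has $\rho(w)\leq0$, so (2)
implies (3) by Theorem~\ref{main}(3). If (3) holds, then $\deg S^n$ is bounded
above by Theorem~\ref{main}(2). Hence all the $S^n$ lie in a single $\Gamma_d$,
which gives (1).
\end{proof}

\section{Groups of units}\label{units}

In order to apply Theorem~\ref{main} to groups, we need a criterion for a
subgroup of $\GL_n(D)$ to contain a free group. We adapt the ping-pong argument
of Tits \cite{Ti}. As in \cite{BG} we use contracting sequences, and as in
\cite{AMS} we consider limits of minimal rank. There are no exterior powers over
$D$, and $D$ need not be locally compact, so we take the limits in an
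ultrapower.

Let $D$ be a valued division ring. An \emph{extension} of $D$ is a valued
division ring containing $D$ that has the same element $t$, the same value
group, and a valuation extending that of $D$. For a vector or matrix $x$, put
$\|x\|=2^{\deg x}$.

Fix a nonprincipal ultrafilter $\omega$ on $\NN$. Let $D^\omega$ be the ring of
bounded sequences in $D$, modulo those that tend to zero along $\omega$. This is
an extension of $D$. A vector or matrix $x$ over $D^\omega$ is represented by a
bounded sequence $(x_j)$, and $\|x\|=\lim_\omega\|x_j\|$.

We call $G\subseteq\GL_n(D)$ \emph{strongly irreducible} if no subgroup of
finite index in $G$ preserves a proper nonzero subspace of $D^n$.

\begin{lem}\label{general}
Suppose that $G\subseteq\GL_n(D)$ is strongly irreducible, and let
$x_1,\dots,x_m$ be nonzero elements of $M_n(D)$. Then there is $h\in G$ such
that $x_ihx_j\neq0$ and $x_ih^{-1}x_j\neq0$ for all $i,j$.
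\end{lem}

\begin{proof}
Let $V$ be the right vector space of columns and $V^*$ the left vector space of
rows. Then $G$ acts on $E=V^m\times(V^*)^m$ by
$h(u,\lambda)=(hu,\lambda h^{-1})$. By a \emph{flat} we mean the product of a
subspace of $V^m$ and a subspace of $(V^*)^m$. The finite unions of flats are
the closed sets of a noetherian topology on $E$, and $G$ acts by homeomorphisms.
Each flat is irreducible, since it is a vector space over the centre of $D$,
which is an infinite field.

Choose a nonzero column $u_i$ and a nonzero row $\lambda_i$ of each $x_i$. These
define a point $e\in E$. Let $F$ be an irreducible component of the closure of
$Ge$ that contains $e$. Then $F$ is a flat, and its stabilizer has finite index
in $G$. The projection of $F$ to each factor $V$ or $V^*$ is a nonzero subspace
preserved by this stabilizer. By strong irreducibility it is the whole factor.
Hence $F$ lies in none of the flats
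\[
\{(u',\lambda')\in E:\lambda_iu'_j=0\},\qquad
\{(u',\lambda')\in E:\lambda'_iu_j=0\}.
\]
So $F$ does not lie in their union, and neither does $Ge$. Thus for some
$h\in G$ all the scalars $\lambda_ih^{\pm1}u_j$ are nonzero. They are entries of
the matrices $x_ih^{\pm1}x_j$.
\end{proof}

\begin{lem}\label{pingpong}
Suppose that $G\subseteq\GL_n(D)$ is strongly irreducible over $D^\omega$, and
that $\|g\|\,\|g^{-1}\|$ is unbounded on $G$. Then $G$ contains a nonabelian
free group.
\end{lem}

\begin{proof}
Call $x\in M_n(D^\omega)$ a \emph{limit} of a sequence $(g_j)$ in $G$ if $x$ is
represented by a bounded sequence $(t^{k_j}g_j)$ with $k_j\in\ZZ$. Every
sequence has a nonzero limit, and a product of limits is a limit of the product
sequence. If $\|g_j\|\,\|g_j^{-1}\|\to\infty$, then nonzero limits of $(g_j)$
and $(g_j^{-1})$ have product zero. So the least rank $d$ of a nonzero limit
satisfies $d<n$.

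Let $(g_j)$ have a limit $x$ of rank $d$, and let $y$ be a nonzero limit of
$(g_j^{-1})$. We apply Lemma~\ref{general} three times, over $D^\omega$.
\begin{enumerate}
\item[(i)] Choose $h\in G$ such that $x_\pm=xh^{\pm1}y$ are both nonzero. They
are limits of $(f_j^{\pm1})$, where $f_j=g_jhg_j^{-1}$, and they have rank $d$.
\item[(ii)] Choose $h_1\in G$ with $x_+h_1x_+\neq0$ and
$x_-h_1^{-1}x_-\neq0$, and put $a_j=f_jh_1$. Then $\alpha_+=x_+h_1$ and
$\alpha_-=h_1^{-1}x_-$ are limits of $(a_j^{\pm1})$, and $\alpha_\pm^2\neq0$.
\item[(iii)] Choose $h_2\in G$ with
$\alpha_\epsilon h_2^{\pm1}\alpha_\delta\neq0$ for all signs $\epsilon,\delta$,
and put $b_j=h_2a_jh_2^{-1}$. Then $h_2\alpha_\pm h_2^{-1}$ are limits of
$(b_j^{\pm1})$.
\end{enumerate}
For each letter $s\in\{a,a^{-1},b,b^{-1}\}$ we now have a sequence $(s_j)$ with
a limit $\xi_s$ of rank $d$. By construction, $\xi_s\xi_{s'}\neq0$ whenever
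$s'\neq s^{-1}$. By the minimality of $d$ this product has rank $d$, and so
\begin{equation}\label{transverse}
\ker\xi_s\cap\im\xi_{s'}=0\qquad\text{if }s'\neq s^{-1}.
\end{equation}

Choose matrices $Q_s=(Q_{s,j})$ over $D^\omega$ with $\ker Q_s=\im\xi_s$. As
$0<d<n$, we can also choose a vector $z=(z_j)$ that lies in none of the
subspaces $\ker\xi_s$ and $\im\xi_s$. By \eqref{transverse}, if $s'\neq s^{-1}$
then the restriction of $Q_{s'}$ to $\ker\xi_s$ has a left inverse. So there is
$\eta>0$ such that $\|Q_sz\|>\eta\|z\|$ for all $s$, and
\begin{equation}\label{eta}
\|Q_{s'}u\|>\eta\|u\|\qquad
\text{if }0\neq u\in\ker\xi_s\text{ and }s'\neq s^{-1}.
\end{equation}
Define
\[
C_{s,j}=\{u\in D^n: u\neq0,\ \|Q_{s,j}u\|\leq\eta\|u\|\}.
\]
These sets are stable under right multiplication by $D^\times$. Since
$Q_s\xi_s=0$, we have:
\begin{equation}\label{attract}
\text{if $u=(u_j)$ and $\xi_su\neq0$, then $s_ju_j\in C_{s,j}$ for
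$\omega$-almost all $j$.}
\end{equation}

We claim that, for $\omega$-almost all $j$ and all letters $s'\neq s^{-1}$,
\[
z_j\notin C_{s,j},\qquad s_jz_j\in C_{s,j},\qquad
s_jC_{s',j}\subseteq C_{s,j}.
\]
The first assertion holds by the choice of $\eta$, and the second by
\eqref{attract}. If the third fails, then for $\omega$-almost all $j$ there is
$u_j\in C_{s',j}$ of norm one with $s_ju_j\notin C_{s,j}$. The vector $u=(u_j)$
satisfies $\|u\|=1$ and $\|Q_{s'}u\|\leq\eta$. So $\xi_su\neq0$ by \eqref{eta},
and this contradicts \eqref{attract}.

Fix $j$ as in the claim. Every nonempty reduced word in $a_j$ and $b_j$ moves
$z_j$ into one of the sets $C_{s,j}$, and so it is not the identity. Thus $a_j$
and $b_j$ generate a free group of rank two.
\end{proof}

\begin{prop}\label{structure}
Let $R$ be a ring with a left noetherian filtration, and let $G$ be a group of
units of $R$ with no nonabelian free subgroup. Then there are a subgroup $G_0$
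of finite index in $G$ and a homomorphism $\chi\colon G_0\to\ZZ^r$ such that
$\rho(S)\leq0$ for every nonempty finite subset $S$ of $K=\ker\chi$. If the
filtration is a finite $\NN$-filtration, then $K$ spans a locally finite
dimensional subalgebra of $R$.
\end{prop}

\begin{proof}
By Theorem~\ref{main}(1), it suffices to prove the first assertion for each of
the finitely many groups $\varphi_i(G)$. So let $G\subseteq\GL_n(D)$.

Consider the pairs $(G_0,D')$, where $G_0$ has finite index in $G$ and $D'$ is
an extension of $D$. Choose one for which $(D')^n$ has the longest possible
chain of $G_0$-stable subspaces. Completing $D'$, we may assume that it is
complete. Neither extension of scalars nor conjugation changes $\rho$. So we may
take $D'=D$, and assume that the chain makes $G_0$ block triangular.

By maximality, each diagonal block $g\mapsto g_i\in\GL_{m_i}(D)$ has strongly
irreducible image over $D^\omega$. This image contains no nonabelian free group.
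Lemma~\ref{pingpong} therefore gives a constant $C$ with
$\|g_i\|\,\|g_i^{-1}\|\leq C$ for all $g\in G_0$ and all $i$. Define $\chi$ by
\[
\chi(g)=\bigl([\cO^{m_i}:g_i\cO^{m_i}]\bigr)_i .
\]
Suppose that $\chi(g)=0$. Then $g_i^{-1}\cO^{m_i}$ is not properly contained in
$\cO^{m_i}$. Hence $\|g_i^{-1}\|\geq1$, and so $\|g_i\|\leq C$. Thus a finite
subset of $K$ is power-bounded on each block. By Lemma~\ref{ext} it is
power-bounded on $D^n$, which proves the first assertion. The second follows
from Corollary~\ref{shirshov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tits}]
The subspaces $M_m(\Gamma_i)$ form a left noetherian finite $\NN$-filtration of
$M_m(R)$, so we may assume that $m=1$. By a theorem of de~Jong
\cite[Theorem~5.1]{ASZ}, a left noetherian $\NN$-graded algebra with finite
dimensional components remains left noetherian after any extension of the base
field. Applying this to $\gr R$, we may also assume that $k$ is algebraically
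closed.

Let $G$ be a finitely generated group of units with no nonabelian free subgroup.
Take $G_0$ and $K$ from Proposition~\ref{structure}. Let $E$ be the span of $K$,
and let $J$ be its Jacobson radical. As $E$ is algebraic, $J$ is nil. Nil
subrings of the left noetherian ring $R$ are nilpotent \cite{La}, so $J$ is
nilpotent.

The size of a set of nonzero orthogonal idempotents in $E$ is at most the
uniform dimension of $R$. Hence $1=\sum e_i$ for primitive orthogonal
idempotents $e_i\in E$. Each $e_iEe_i$ is locally finite dimensional and has no
nontrivial idempotents, so it is local with residue field $k$. Thus $E$ is
semiperfect, and $E/J$ is a finite product of matrix algebras over $k$.

Now $G_0$ acts by conjugation on the finite dimensional algebra $E/J$. Let $G_1$
be the kernel of this action. Then $G_0/G_1$ is a finitely generated linear
group with no nonabelian free subgroup, so it is virtually solvable by Tits's
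theorem \cite{Ti}. The group $G_1\cap K$ maps into the centre of $E/J$, and the
kernel of this map lies in the nilpotent group $1+J$. Since $G_1/(G_1\cap K)$ is
abelian, $G_1$ is solvable. Hence $G$ is virtually solvable.
\end{proof}

In particular, $\GL_m(R)$ contains no infinite finitely generated torsion group.
By the Milnor--Wolf theorem, it also contains no group of intermediate growth.

\begin{proof}[Proof of Theorem~\ref{groups}]
Suppose that $G$ is finitely generated and that $kG\subseteq R$, where $R$ has a
left noetherian finite $\NN$-filtration. By \cite{SZ}, applied to $\Rees R$, the
function $\dim_k\Gamma_n$ grows subexponentially. The elements of $G$ are
linearly independent, so $G$ has subexponential growth. In particular it has no
nonabelian free subgroup.

Take $G_0$ and $K$ from Proposition~\ref{structure}. In a finitely generated
group of subexponential growth, every normal subgroup with solvable quotient is
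finitely generated \cite{Ro}. So $K$ is finitely generated, and $kK$ is
therefore finite dimensional. Thus $K$ is finite. A finitely generated
finite-by-abelian group is virtually abelian, and so $G$ is virtually abelian.
This proves the second assertion. It also proves the ``only if'' part of the
first, because $G$ is finitely generated whenever $kG$ is left noetherian.

The converse is standard. If $G$ is finitely generated and virtually abelian,
then $kG=\sum_{i=0}^nZx_i$, where $Z$ is an affine central subalgebra and
$x_0=1$. Filter $Z$ by the powers $Z_d$ of a finite dimensional generating
subspace containing $1$, with $Z_d=0$ for $d<0$. Choose $c\geq1$ such that all
the products $x_ix_j$ lie in $\sum_lZ_cx_l$. Then
$\Gamma_d=Z_d+\sum_{i\geq1}Z_{d-c}x_i$ is a finite $\NN$-filtration of $kG$. Its
Rees ring is a finite module over the noetherian ring $\Rees Z$.
\end{proof}

\section{Examples}\label{examples}

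We first show how Theorem~\ref{main} recovers the basic example of Stafford and
Zhang, without any use of Hilbert functions.

\begin{exthm}[{\cite{StZ}}]\label{exsz}
The subalgebra $R$ of $M_2(k[x])$ generated by
\[
\alpha=\begin{pmatrix}x&0\\0&x^2\end{pmatrix}\quad\text{and}\quad
\beta=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
has no left noetherian finite $\NN$-filtration.
\end{exthm}

\begin{proof}
Suppose that it has one. The ideal $I=R\beta$ has square zero, and it is a free
left module over $R/I=k[x]$ with basis $\beta$. Give $k[x]$ the quotient
filtration, which is again left noetherian. The Rees module of $I$ is finitely
generated, so there is a constant $c$ with $\deg f\leq\deg(f\beta)+c$ for all
$f\in k[x]$. If $r\in R$ is any lift of $x^n$, then $\beta r=\alpha^{2n}\beta$.
Hence
\[
\deg x^{2n}\leq\deg x^n+\deg\beta+c\qquad\text{for all }n.
\]
This gives $\rho(x)\leq0$, contrary to Corollary~\ref{shirshov}.
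\end{proof}

That ring does embed in an algebra with a noetherian finite $\NN$-filtration,
namely $M_2(k[x])$. The next two examples also have polynomial growth, but they
admit no such embedding.

\begin{exthm}\label{exheis}
Let $G=\langle x,y\mid z=[x,y]\text{ is central}\,\rangle$ be the Heisenberg
group. Then $kG$ is an affine noetherian Hopf domain of global dimension three
and Gelfand--Kirillov dimension four. It embeds in no algebra with a left
noetherian finite $\NN$-filtration.
\end{exthm}

\begin{proof}
The first sentence is well known, and the second is a case of
Theorem~\ref{groups}. One can also argue directly. The identity
$z^{n^2}=[x^n,y^n]$ gives $\rho(z)\leq0$ in any filtration, whereas $z$ is
transcendental. Now use Corollary~\ref{shirshov}.
\end{proof}

More generally, the group-like elements of a Hopf algebra are linearly
independent. So if a Hopf algebra has a left noetherian finite $\NN$-filtration,
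then every finitely generated group of its group-like elements is virtually
abelian.

\begin{exthm}\label{exweyl}
Let $k$ have characteristic zero. Put $C=k[h][(h+j)^{-1}: j\in\ZZ]$ and
$R=C[x,x^{-1};\sigma]$, where $\sigma(h)=h+1$. Then $R$ is an affine simple
noetherian domain of Gelfand--Kirillov dimension at most three. It embeds in no
algebra with a left noetherian finite $\NN$-filtration.
\end{exthm}

\begin{proof}
The ring $C$ is a principal ideal domain with no proper nonzero $\sigma$-stable
ideal, and $\sigma$ has infinite order. So $R$ is a simple noetherian domain. It
is generated by $h^{\pm1}$ and $x^{\pm1}$. A word of length $n$ in these
generators has the form $fx^i$, where $|i|\leq n$ and $f$ is a product of at
most $n$ factors $(h+j)^{\pm1}$ with $|j|\leq n$. By partial fractions, these
words span a space of dimension $O(n^3)$.

The units $h+j$ generate a free abelian group $G$ of infinite rank, and every
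element of $G$ other than $1$ is transcendental over $k$. Suppose that $R$
embeds in an algebra with a left noetherian finite $\NN$-filtration. Then the
group $K$ of Proposition~\ref{structure} is trivial, so a subgroup of finite
index in $G$ embeds in some $\ZZ^r$. This is absurd.
\end{proof}

\begin{rem}
The chain condition in Theorem~\ref{main} must be imposed on the Rees ring, and
not merely on $R$. On $k[x]$, the rule $\deg x^n=\lceil n\sqrt2\,\rceil$ defines
a finite $\NN$-filtration for which $\rho(x)$ is irrational. The rule
$\deg x^n=\lceil\sqrt n\,\rceil$ defines one for which $\deg x^n-n\rho(x)$ is
unbounded.
\end{rem}

Our results leave open the question, arising from \cite{SZ}, of whether an
algebra with a noetherian finite $\NN$-filtration must have polynomial growth.
Theorem~\ref{groups} shows that this is so for group algebras. For a general
algebra one would need some control over the residue division rings of the
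$D_i$, and our proof gives none.

\end{document}
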